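\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=3cm]{geometry}
\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont}{\thesubsection.}{0.5em}{\textbf}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expl}[Lem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\set}{set}
\newcommand\bt{\mathbf{t}}
\newcommand\bx{\mathbf{x}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\tl{\trianglelefteq}
\let\emptyset\varnothing

\begin{document}

\title{\bf\normalsize KOSZUL CYCLES AND MULTIPLICATIVE RESOLUTIONS\\ OF VECTOR-SPREAD IDEALS}
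\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ficarra found a basis of the Koszul homology of every vector-spread strongly stable ideal. We determine exactly which vector-spread ideals have a basis of this shape, and we write the cycles in closed form. For all these ideals, all spread vectors and all fields, we show that the minimal free resolution is an associative, commutative DG algebra with divided powers. Its differential and its product are explicit, and inclusions of ideals induce homomorphisms of DG algebras. The construction also gives minimal DG algebra resolutions for polymatroidal, co-letterplace and cointerval ideals.

\smallskip\noindent\emph{Keywords:} vector-spread ideals, Koszul homology, Eliahou--Kervaire resolution, DG algebras, linear quotients.
\end{abstract}

\section*{Introduction}

Three theorems describe the syzygies of a stable monomial ideal in $S=K[x_1,\dots,x_n]$, where $K$ is a field. Eliahou and Kervaire \cite{EK} gave the minimal free resolution, Aramova and Herzog \cite{AH} gave the Koszul cycles, and Peeva \cite{Pe}, extending work of Srinivasan \cite{Sr}, showed that the resolution is a differential graded (DG) algebra. The last property fails for general monomial ideals \cite{Av}. We prove all three theorems for vector-spread ideals, under a hypothesis which is necessary as well as sufficient for the Eliahou--Kervaire count of the syzygies.

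Fix $d\ge2$ and $\bt=(t_1,\dots,t_{d-1})\in\ZZ_{\ge0}^{d-1}$. A monomial $u=x_{j_1}\cdots x_{j_\ell}$ with $\ell\le d$ is \emph{$\bt$-spread} if $j_{p+1}\ge j_p+t_p$ for $p<\ell$, and an ideal is \emph{$\bt$-spread} if its minimal generating set $G(I)$ consists of such monomials. Put
$$
\supp_\bt(u)=\bigcup_{p<\ell}[j_p,j_p+t_p-1],\qquad \set_\bt(u)=[\max(u)-1]\setminus\supp_\bt(u).
$$
A $\bt$-spread ideal $I$ is \emph{strongly stable} if, together with a $\bt$-spread monomial $u$, it contains every $\bt$-spread monomial $x_ku/x_j$ with $k<j$. It is \emph{stable} if this holds for $j=\max(u)$. These notions are due to Ene, Herzog and Qureshi \cite{EHQ} for constant $\bt$, and to Ficarra \cite{F} in general.

For $I$ strongly stable, the main theorem of \cite{F} gives a basis of the Koszul homology of $S/I$ indexed by the pairs $(u;\sigma)$ with $u\in G(I)$ and $\sigma\subseteq\set_\bt(u)$. That paper also gives differentials for the resolution when $\bt=(1,\dots,1,0,\dots,0)$. Crupi and Ficarra \cite{CF} later showed that these ideals have linear quotients. For arbitrary $\bt$, the differentials in the strongly stable case can be obtained by specializing the resolution of Okazaki and Yanagawa \cite{OY}, which extends that of Nagel and Reiner \cite{NR}. These results require strong stability, and they provide no multiplication. Simply passing to stable ideals does not work, as an example in \cite{EHQ} shows. The right class is the following.

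We call a $\bt$-spread ideal $I$ an \emph{exchange ideal} if for all $u\in G(I)$ and $k\in\set_\bt(u)$ there is $j>k$ such that $x_j$ divides $u$ and $x_ku/x_j\in I$. This class contains the $\bt$-spread strongly stable ideals, the stable ideals of \cite{EK} and the squarefree stable ideals of \cite{AHH}.

Section \ref{sec1} fixes notation. In Section \ref{sec2} we show that the index $j$ can always be chosen by a fixed rule $j=j_u(k)$, and we find all $\bt$ for which the exchange property coincides with stability or with strong stability. Section \ref{sec3} studies the elements
$$
e(u;\sigma)=u\,\bx_\sigma\bigwedge_{k\in\sigma}\Big(\frac{e_k}{x_k}-\frac{e_{j_u(k)}}{x_{j_u(k)}}\Big)\wedge\frac{e_{\max(u)}}{x_{\max(u)}}
$$
of the Koszul complex of $S/I$. Its main result contains the following.

\medskip\noindent\textbf{Theorem \ref{thm:cycles}.} \emph{For a $\bt$-spread ideal $I$, the elements $e(u;\sigma)$ with $u\in G(I)$ and $\sigma\subseteq\set_\bt(u)$ are cycles giving a basis of $H_{\ge1}(\bx;S/I)$ if and only if $I$ is an exchange ideal. No other $\bt$-spread ideal satisfies the resulting formula for the graded Betti numbers.}\medskip

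The argument also recovers the cycles of \cite{F} (Remark \ref{rem:ficarra}). Sections \ref{sec4} and \ref{sec5} then establish

\medskip\noindent\textbf{Theorem \ref{thm:main}.} \emph{Let $I$ be a $\bt$-spread exchange ideal. The minimal free resolution of $S/I$ is a multigraded DG algebra with divided powers, with differential \eqref{eq:dt} and product \eqref{eq:prod}. This algebra is functorial for inclusions of $\bt$-spread exchange ideals.}\medskip

The closest earlier results on products, after Peeva's, are Sk\"oldberg's theorems on matroidal ideals \cite{Sk1} and on edge ideals of cointerval graphs \cite{Sk2}. Recent work, mostly on edge ideals, includes \cite{BDSW,BCM,GMMP}. To our knowledge the existence of the product is new even for squarefree strongly stable ideals. We deduce it from Theorem \ref{thm:general}, which treats all weakly polymatroidal families satisfying a transitivity condition. In Section \ref{sec6} we use that theorem to extend Sk\"oldberg's results to polymatroidal ideals and to cointerval hypergraphs, and we show that the transitivity condition cannot be omitted.

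\section{Preliminaries}\label{sec1}

\subsection{Monomials.} All ideals $I$ under study are nonzero and proper. We regard a monomial $u$ of degree $\ell$ as the word $u(1)\le\dots\le u(\ell)$ of the indices of its variables, and call $u(p)$ the \emph{letter} in \emph{position} $p$. A \emph{prefix} of $u$ is a monomial $x_{u(1)}\cdots x_{u(p)}$ with $p\le\ell$. The exponent of $x_k$ in $u$ is $\deg_ku$. We say that $v$ \emph{precedes} $u$ if $\deg_kv>\deg_ku$ for the least $k$ at which the exponents differ.

Intervals are intervals of integers, and $[n]=[1,n]$. For $\sigma\subseteq[n]$ put $\bx_\sigma=\prod_{k\in\sigma}x_k$. For a subset $\sigma$ of a linearly ordered set, let $\sigma_{<k}=\{l\in\sigma:l<k\}$ and $\alpha(\sigma;k)=|\sigma_{<k}|$, and define $\sigma_{\le k}$ similarly. We write $k>\sigma$ if $k$ exceeds every element of $\sigma$. Braces around singletons are omitted, and products indexed by $\sigma$ are taken in increasing order.

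\subsection{Koszul homology.} Let $K(\bx;M)$ be the Koszul complex of $\bx=x_1,\dots,x_n$ with coefficients in $M$, with $\partial e_k=x_k$, and let $H(\bx;M)$ be its homology. The connecting map $H_i(\bx;S/I)\to H_{i-1}(\bx;I)$ is bijective for $i\ge1$. The next lemma is a form of the mapping cone argument of \cite{HT}.

\begin{Lem}\label{lem:basis}
Let $I_j=(u_1,\dots,u_j)$ for monomials $u_1,\dots,u_s$, and suppose that $I_{j-1}:u_j=(x_k:k\in A_j)$ for all $j$. For each $j$ and $\sigma\subseteq A_j$, let $z_{j,\sigma}$ be a cycle of $K(\bx;I_j)$ congruent to $u_je_\sigma$ modulo $K(\bx;I_{j-1})$. Then the classes of the $z_{j,\sigma}$ form a basis of $H(\bx;I_s)$.
\end{Lem}
\begin{proof}
Since $I_j/I_{j-1}\cong S/(x_k:k\in A_j)$, the classes of the $u_je_\sigma$ form a basis of $H(\bx;I_j/I_{j-1})$. They lift to $H(\bx;I_j)$. Hence the long exact homology sequence breaks into short exact sequences, and we conclude by induction on $j$.
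\end{proof}

\subsection{DG algebras.}\label{sub:dg} A \emph{DG algebra} is a complex with a unital, associative, graded commutative product which satisfies the Leibniz rule and in which odd elements have square zero. Our algebras will be defined over $\ZZ[x_1,\dots,x_n]$, with a basis consisting of $1$ and of elements $b_i$ of positive degree such that $b_i^2=0$. For $a=\sum a_ib_i$ of positive even degree,
$$
a^{(r)}=\frac{a^r}{r!}=\sum_{i_1<\dots<i_r}a_{i_1}b_{i_1}\cdots a_{i_r}b_{i_r}
$$
then lies in the algebra. This defines divided powers. They are compatible with the differential and with homomorphisms between such algebras, and the last expression defines them after tensoring with $K$.

\section{Vector-spread exchange ideals}\label{sec2}

Let $u\ne1$ be $\bt$-spread of degree $\ell$. With the convention $u(0)+t_0=1$, we have
$$
\set_\bt(u)=\bigsqcup_{p=1}^{\ell}\,[u(p-1)+t_{p-1},\,u(p)-1].
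$$
For $k<\max(u)$, let $p_u(k)$ be the first position $p$ with $u(p)>k$. Then $k\in\set_\bt(u)$ if and only if the word $u(1),\dots,u(p-1),k$ is $\bt$-spread. The \emph{cone} $C(u)$ is the set of monomials $uy$ such that no $x_k$ with $k\in\set_\bt(u)$ divides $y$. For $\bt=\mathbf0$ these are the pieces of the decomposition in \cite{EK}.

\begin{Lem}\label{lem:first}
Let $u,v$ be $\bt$-spread, neither a prefix of the other. Let $p$ be the first position where they differ, and assume $k=v(p)<u(p)$. Then $k\in\set_\bt(u)$, $\deg_kv>\deg_ku$, and $v$ precedes $u$. In particular $C(u)\cap C(v)=\emptyset$.
\end{Lem}
\begin{proof}
We have $u(p-1)+t_{p-1}\le k<u(p)$, and all letters $\le k$ of $u$ lie in the common prefix. Every monomial of $C(u)$ has the same $x_k$-exponent as $u$, so it is not divisible by $v$.
\end{proof}

\begin{Def}
A position $q$ is a \emph{stop} of $u$ if $q=\ell$, or $t_q\ge2$, or if $q\ge2$, $t_q=1$ and $u(q-1)=u(q)$. For $k\in\set_\bt(u)$, let $q_u(k)$ be the first stop that is $\ge p_u(k)$, and put
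$$
j_u(k)=u(q_u(k)),\qquad \mu_k(u)=x_ku/x_{j_u(k)}.
$$
\end{Def}

With $p=p_u(k)$ and $q=q_u(k)$, the word of $\mu_k(u)$ is
$$
u(1),\dots,u(p-1),\ k,\ u(p),\dots,u(q-1),\ u(q+1),\dots,u(\ell).
$$
It is $\bt$-spread. Indeed, a position $s$ with $p\le s<q$ is not a stop, so $t_s\le1$. If $t_s=1$, the new letters in positions $s,s+1$ are $k<u(p)$ when $s=p$, and $u(s-1)<u(s)$ when $s>p$. The gap after position $q$ does not decrease.

\begin{Prop}\label{prop:exchange}
For a $\bt$-spread ideal $I$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $I$ is an exchange ideal;
\item[\rm(ii)] every monomial of $I$ lies in $C(u)$ for some $u\in G(I)$;
\item[\rm(iii)] $\mu_k(u)\in I$ for every $\bt$-spread $u\in I$ and every $k\in\set_\bt(u)$.
\end{enumerate}
If they hold, then $I$ is $\bt$-spread stable, every $\bt$-spread $m\in I$ has a unique prefix $g(m)\in G(I)$, and for $u\in G(I)$,
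\begin{equation}\label{eq:lq}
(v\in G(I):v\text{ precedes }u):u=(x_k:k\in\set_\bt(u)).
\end{equation}
\end{Prop}
\begin{proof}
(i)$\Rightarrow$(ii). Let $y\in I$ be a monomial. Among the generators of least degree dividing $y$, let $u$ be the first. Suppose that $x_ku$ divides $y$ for some $k\in\set_\bt(u)$. Then some $x_ku/x_j\in I$ with $j>k$ divides $y$. It is a minimal generator by the choice of the degree, and it precedes $u$. This is a contradiction, so $y\in C(u)$.

(ii)$\Rightarrow$(iii). We first prove:
\begin{itemize}
\item[$(*)$] if $u\in I$ and $m=x_ku/x_j$ are $\bt$-spread and $j\notin\set_\bt(m)$, then $m\in I$.
\end{itemize}
The monomial $x_ku=x_jm$ lies in $C(m)$ and in $C(v)$ for some $v\in G(I)$. By Lemma \ref{lem:first}, one of $m,v$ is a prefix of the other. As $x_ku\notin G(I)$, we have $\deg v\le\deg m$. So $v$ divides $m$, proving $(*)$. Taking $j=\max(u)$ shows that $I$ is $\bt$-spread stable.

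Now let $m=\mu_k(u)$, $p=p_u(k)$, $q=q_u(k)$ and $j=u(q)$. If $q=\ell$, then $j\ge\max(m)$. If $q<\ell$ and $t_q=1$, then $u(q-1)=u(q)$, so $q>p$ and $j=m(q)\in\supp_\bt(m)$. In both cases $j\notin\set_\bt(m)$, and $(*)$ applies.

Suppose $q<\ell$ and $t_q\ge2$. By $(*)$, lowering the letter in position $q$ by one preserves membership in $I$, as long as the word stays $\bt$-spread. Put $j'=\min\{j,m(q)+1\}$. Then $j'\ge u(q-1)+t_{q-1}$, because $m(q)=k$ if $q=p$, while $m(q)=u(q-1)$ and $t_{q-1}\le1$ if $q>p$. Repeated lowering gives the $\bt$-spread monomial $u'=x_{j'}u/x_j\in I$. Finally $m=x_ku'/x_{j'}$ and $j'\in\{m(q),m(q)+1\}\subseteq\supp_\bt(m)$, so $m\in I$ by $(*)$.

(iii)$\Rightarrow$(i) is clear. A $\bt$-spread $m\in I$ lies in $C(m)\cap C(v)$ for some $v\in G(I)$, and $v$ is then a prefix of $m$. In \eqref{eq:lq}, the inclusion $\subseteq$ follows from Lemma \ref{lem:first}. Conversely, $g(\mu_k(u))$ divides $x_ku$. It is not a proper prefix of $u$, so it has the letter $k$ in position $p_u(k)$ and precedes $u$.
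\end{proof}

\begin{Cor}\label{cor:hierarchy}
For $\bt$-spread ideals,
$$
\text{strongly stable}\ \Longrightarrow\ \text{exchange}\ \Longrightarrow\ \text{stable}.
$$
Let $n\ge t_1+\dots+t_{d-1}+3$. The first implication is an equivalence exactly when all $t_q\ge2$. The second is an equivalence exactly when $1\ge t_1\ge\dots\ge t_{d-1}$.
\end{Cor}
\begin{proof}
For the first implication take $j=u(p_u(k))$. The second was proved above. Put $\gamma_p=1+t_1+\dots+t_{p-1}$.

If all $t_q\ge2$, every position is a stop. An exchange ideal is then closed under lowering any one letter within the $\bt$-spread words. If $u$ and $x_ku/x_j$ are $\bt$-spread and $k<j$, the second word is letterwise at most the first, so it is reached by lowering letters from left to right. Hence the ideal is strongly stable. If some $t_q\le1$, put $c=\gamma_q$ and multiply
$$
(x_cx_{c+1},\,x_{c+1}x_{c+2})\ \text{ if }t_q=1,\qquad (x_c^2,\,x_cx_{c+1},\,x_{c+1}^2,\,x_{c+1}x_{c+2})\ \text{ if }t_q=0
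$$
by $y=x_{\gamma_1}\cdots x_{\gamma_{q-1}}$. The result is an exchange ideal which does not contain $yx_cx_{c+2}$, so it is not strongly stable.

If $1\ge t_1\ge\dots\ge t_{d-1}$, the last position is the only stop, so stability implies (iii). Otherwise let $u=\prod_{p=1}^dx_{\gamma_p+1}$. Then $\set_\bt(u)=\{1\}$, so $(u)$ is not an exchange ideal. Its only $\bt$-spread monomial is $u$. If $x_ku/x_{\max(u)}$ were $\bt$-spread with $k<\max(u)$, then $k=1$. The gaps of that word are $1,t_1,\dots,t_{d-2}$, which would force $1\ge t_1\ge\dots\ge t_{d-1}$. Hence $(u)$ is stable.
\end{proof}

\section{Koszul cycles of vector-spread exchange ideals}\label{sec3}

In the Koszul complex over $S[x_1^{-1},\dots,x_n^{-1}]$ put $\omega_k=e_k/x_k$, so that $\partial\omega_k=1$. For a $\bt$-spread monomial $u\ne1$ and $\sigma\subseteq\set_\bt(u)$, the element
$$
z(u;\sigma)=u\,\bx_\sigma\bigwedge_{k\in\sigma}(\omega_k-\omega_{j_u(k)})
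$$
is a product of cycles, hence a cycle. Expanding, we get
\begin{equation}\label{eq:expand}
z(u;\sigma)=\sum_{F}\pm\frac{u\,\bx_F}{\bx_{j_u(F)}}\,e_{\sigma\setminus F}\wedge e_{j_u(F)},
\end{equation}
where $F$ runs over the subsets of $\sigma$ on which $j_u$ is injective. The term for $F=\emptyset$ is $ue_\sigma$. All coefficients lie in $S$. The same holds for $z(u;\sigma)\wedge\omega_{\max(u)}$, since there the terms with $\max(u)\in j_u(F)$ vanish.

\begin{Def}
For $u\in G(I)$ and $\sigma\subseteq\set_\bt(u)$, let $e(u;\sigma)$ be the image of $z(u;\sigma)\wedge\omega_{\max(u)}$ in $K_{|\sigma|+1}(\bx;S/I)$.
\end{Def}

\begin{Thm}\label{thm:cycles}
For a $\bt$-spread ideal $I\subset S$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $I$ is an exchange ideal;
\item[\rm(b)] for each $i\ge1$, the elements $e(u;\sigma)$ with $u\in G(I)$, $\sigma\subseteq\set_\bt(u)$ and $|\sigma|=i-1$ are cycles whose classes form a $K$-basis of $H_i(\bx;S/I)$;
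\item[\rm(c)] for all $i,j$,
$$\beta_{i,i+j}(I)=\sum_{u\in G(I),\ \deg u=j}\binom{\max(u)-1-t_1-\dots-t_{j-1}}{i};$$
\item[\rm(d)] the Hilbert series of $I$ is $\sum_{u\in G(I)}T^{\deg u}(1-T)^{|\set_\bt(u)|-n}$.
\end{enumerate}
\end{Thm}
\begin{proof}
(a)$\Rightarrow$(b). Let $F=\{k_1<\dots<k_s\}\ne\emptyset$ occur in \eqref{eq:expand}. The stops $q_u(k_i)$ are distinct, so $q_u(k_i)<p_u(k_{i+1})$ for $i<s$. The move $\mu_{k_s}$ changes no position before $p_u(k_s)$. Thus it keeps $k_1,\dots,k_{s-1}$ in $\set_\bt$, with the same values of $p$, $q$ and $j$. By induction,
$$
m:=u\,\bx_F/\bx_{j_u(F)}=\mu_{k_1}\cdots\mu_{k_s}(u).
$$
By Proposition \ref{prop:exchange}, $m$ is a $\bt$-spread monomial of $I$. It first differs from $u$ in position $p_u(k_1)$, where it has the smaller letter. Its prefix $g(m)$ is not a proper prefix of $u$, so $g(m)$ precedes $u$.

By \eqref{eq:lq} and Lemma \ref{lem:basis}, the classes of the $z(u;\sigma)$ form a basis of $H(\bx;I)$. Since $\partial(z(u;\sigma)\wedge\omega_{\max(u)})=\pm z(u;\sigma)$, each $e(u;\sigma)$ is a cycle, and the connecting isomorphism sends its class to that of $\pm z(u;\sigma)$.

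(b)$\Rightarrow$(c)$\Rightarrow$(d). The degree of $e(u;\sigma)$ is $\deg u+|\sigma|$, and the upper entry of the binomial coefficient is $|\set_\bt(u)|$. This gives (c), and (d) follows by taking the alternating sum.

(d)$\Rightarrow$(a). By Lemma \ref{lem:first}, the cones $C(u)$ with $u\in G(I)$ are disjoint subsets of $I$. The series in (d) counts their union by degree. So they contain all monomials of $I$, and Proposition \ref{prop:exchange} applies.
\end{proof}

In particular, when all $t_q\ge2$, formula (c) characterizes the strongly stable ideals among all $\bt$-spread ideals.

\begin{Rem}\label{rem:ficarra}
If $I$ is strongly stable, the proof of (a)$\Rightarrow$(b) remains valid when every position is declared a stop, that is, with $u(p_u(k))$ in place of $j_u(k)$. Expanding the last factor of $z(u;\sigma)$ then gives the recursion of \cite[Lemma 3.6]{F}. So this variant gives the cycles of \cite[Theorem 3.8]{F} in factored form.
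\end{Rem}

\begin{Expl}\label{ex:one}
Let $\bt=(1,2)$ and
$$I=(x_1x_2x_4,\ x_1x_2x_5,\ x_1x_2x_6,\ x_2x_3x_5,\ x_2x_3x_6).$$
The sets of the generators are $\emptyset,\{4\},\{4,5\},\{1\},\{1,5\}$, and the stops are $2$ and $3$. This is an exchange ideal. It is not strongly stable, since $x_1x_3x_5\notin I$. Its Betti numbers are $5,6,2$, and a basis of $H_3(\bx;S/I)$ is given by
$$
x_1x_2\,e_4\wedge e_5\wedge e_6,\qquad (x_2x_3\,e_1-x_1x_2\,e_3)\wedge e_5\wedge e_6.
$$
\end{Expl}

\section{Multiplicative Eliahou--Kervaire type resolutions}\label{sec4}

This section is independent of the previous two. Let $E$ be a finite linearly ordered set and $\cG$ a nonempty antichain of nonempty subsets of $E$. Let $\cM$ be the family of subsets of $E$ containing a member of $\cG$. For distinct $U,V\in\cG$, say that $V$ \emph{precedes} $U$ if the least element of the symmetric difference $U\triangle V$ lies in $V$. Put
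$$
\set(U)=\{\min(U\triangle V):V\text{ precedes }U\}.
$$
Thus $\set(U)\cap U=\emptyset$, and
\begin{equation}\label{eq:tested}
k\in U\cup\set(U)\iff U_{<k}\cup k=V_{\le k}\ \text{ for some }V\in\cG.
\end{equation}
We assume throughout that $\cG$ is \emph{weakly polymatroidal} \cite{KH,MM}: for $U\in\cG$ and $k\in\set(U)$ there is $j\in U$ with $j>k$ and $(U\setminus j)\cup k\in\cM$. For $W\in\cG$ and $M\subseteq E$ we write
$$W\tl M\quad\text{if}\quad\set(W)\cap M=\emptyset.$$

\begin{Lem}\label{lem:g}
\begin{enumerate}
\item[\rm(a)] Each $M\in\cM$ contains a unique $g(M)\in\cG$ with $g(M)\tl M$. It is the first member of $\cG$ contained in $M$, and it has the least cardinality among these members. If $g(M)\subseteq N\subseteq M$, then $g(N)=g(M)$.
\item[\rm(b)] Let $M,M'\in\cM$ with $M_{<k}=M'_{<k}$, and put $U=g(M)$, $U'=g(M')$. Then $U_{<k}=U'_{<k}$ and $\set(U)_{<k}=\set(U')_{<k}$. Moreover $k\in U\cup\set(U)$ if and only if $k\in U'\cup\set(U')$.
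\end{enumerate}
\end{Lem}
\begin{proof}
(a) Among the members of least cardinality contained in $M$, let $U$ be the first. If $k\in\set(U)\cap M$, then $(U\setminus j)\cup k$ would be an earlier one. So $U\tl M$. Any $U\subseteq M$ with $U\tl M$ is the first member contained in $M$, because every member preceding $U$ meets $\set(U)$. The other claims follow.

(b) Suppose $l=\min(U\triangle U')<k$, say $l\in U'$. Then $l\in\set(U)\cap M$, which is impossible. The rest follows from \eqref{eq:tested}.
\end{proof}

\begin{Def}
We call $\cG$ \emph{transitive} if $\tl$ is transitive on $\cG$. A family $\cL\supseteq\cG$ of subsets of $E$ is \emph{admissible} if it is closed under unions and initial segments, and
$$
W\tl g(M)\ \Longrightarrow\ W\tl M\qquad\text{for all }W\in\cG,\ M\in\cL\cap\cM.
$$
\end{Def}

\begin{Lem}\label{lem:adm}
$\cG$ has an admissible family if and only if it is transitive. If $\cL$ is admissible, $M\in\cL\cap\cM$ and $N\subseteq E$, then
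\begin{gather}
g(M\cup N)=g(g(M)\cup N),\label{eq:K1}\\
M\cup l\in\cL\ \text{ and }\ l\notin\set(g(M))\ \Longrightarrow\ l\notin\set(g(M\cup N)).\label{eq:K2}
\end{gather}
\end{Lem}
\begin{proof}
Let $\cL$ be admissible. If $W\tl V\tl U$, then $V=g(U\cup V)$, so $W\tl U\cup V$. Hence $\cG$ is transitive. Now put $W=g(g(M)\cup N)$. Then $W\tl g(M)$, hence $W\tl M\cup N$, which gives \eqref{eq:K1}. Under the hypothesis of \eqref{eq:K2} we have $g(M\cup l)=g(M)$, hence $W\tl M\cup l$.

Conversely, let $\cG$ be transitive, and let $\cL$ consist of all unions of initial segments of members of $\cG$. Let $M\in\cL\cap\cM$, $U=g(M)$ and $W\tl U$. Suppose that $\set(W)\cap M$ has a least element $k$. Then $k\notin U\cup\set(U)$. Choose $V\in\cG$ with $k\in V$ and $V_{\le k}\subseteq M$, and put $Z=g(U\cup V)$ and $Y=g(W\cup Z)$.

Since $U=g(U\cup V_{<k})$, Lemma \ref{lem:g}(b) gives $k\notin Z$. Hence $k\notin Y$. From $Y\tl Z$ and transitivity we get $Y\tl U$ and $Y\tl V$. Thus $Y=g(W\cup U\cup V)$ and $k\notin\set(Y)$. On the other hand, $W=g(W\cup U\cup V_{<k})$ by the choice of $k$, and $k\in\set(W)$. This contradicts Lemma \ref{lem:g}(b).
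\end{proof}

We shall obtain the resolution from a subquotient of one algebra that depends only on $E$. Let $Q$ be the graded commutative DG algebra over $\ZZ$ with generators $y_k$ of degree $0$ and $\xi_k$ of degree $1$, for $k\in E$, subject to
$$
y_k^2=y_k,\qquad y_k\xi_k=\xi_k^2=0,\qquad \partial\xi_k=1-y_k.
$$
It is the chain complex of a cube, with basis the products $y_M\xi_\sigma$ for disjoint $M,\sigma\subseteq E$. Let $\eta:Q\to\ZZ$ be the DG algebra map with $\eta(y_k)=1$ and $\eta(\xi_k)=0$. For homogeneous $a$ put $\|a\|=\deg a+1$. Define
$$
h(y_M\xi_\sigma)=\sum_{k\in M,\ k>\sigma}y_{M_{<k}}\xi_k\xi_\sigma,\qquad a\star b=a\,h(b)+(-1)^{\|a\|}h(a)\,b.
$$

\begin{Prop}\label{prop:cube}
Grade $Q$ by $\|\cdot\|$ and adjoin a new unit $\iota$ in degree $0$. Then $Q^+=\ZZ\iota\oplus Q$ is a DG algebra with product $\star$ and differential $D(a)=\eta(a)\iota-\partial a$. Every $y_M\xi_\sigma$ has $\star$-square zero.
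\end{Prop}
\begin{proof}
Let $\rho_k$ be the DG endomorphism of $Q$ that fixes the generators of index $<k$ and applies $\eta$ to the others. Define $\rho'_k$ likewise, fixing the indices $\le k$. We have $h=\sum_kh_k$, where $h_k(y_kb)=\xi_k\rho_k(b)$ and $h_k(b)=h_k(\xi_kb)=0$ for $b$ not involving the index $k$. On $b$, $y_kb$ and $\xi_kb$, the operator $\partial h_k+h_k\partial$ takes the values $0$, $(1-y_k)\rho_k(b)$ and $-\xi_k\rho_k(b)$. So it equals $\rho_k-\rho'_k$. Summing over $k$ gives
\begin{equation}\label{eq:hom}
\partial h+h\partial=\eta-\mathrm{id}.
\end{equation}

Let $B$ be spanned by the $y_M\xi_\sigma$ with $\sigma\ne\emptyset$ and $\max(M\cup\sigma)\in\sigma$. It is closed under the product of $Q$, contains the image of $h$, and is killed by $h$ and $\eta$. By \eqref{eq:hom}, $x=-h\partial x$ for $x\in B$, and $\partial(h(a)h(b))\equiv-a\star b$ modulo $B$. Therefore
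\begin{equation}\label{eq:RB}
h(a)h(b)=h(a\star b).
\end{equation}
It follows that $(a\star b)\star c$ and $a\star(b\star c)$ both equal
$$
a\,h(b)h(c)+(-1)^{\|a\|}h(a)\,b\,h(c)+(-1)^{\|a\|+\|b\|}h(a)h(b)\,c.
$$
Commutativity of $Q$ gives $b\star a=(-1)^{\|a\|\|b\|}a\star b$. Expand $\partial(a\star b)$ using \eqref{eq:hom}. The two terms $\pm ab$ cancel, and we get
$$
\partial(a\star b)=\partial a\star b+(-1)^{\|a\|}a\star\partial b-\eta(a)b-(-1)^{\|a\|}\eta(b)a.
$$
As $\eta(a\star b)=0$, this is the Leibniz rule for $D$. Finally let $a=y_M\xi_\sigma$. If $\sigma\ne\emptyset$, every term of $a\star a$ contains $\xi_\sigma$ twice. If $\sigma=\emptyset$, then $a\star a=a\,h(a)-h(a)\,a$. In both cases $a\star a=0$, so all odd elements have square zero too.
\end{proof}

\begin{Rem}
Equation \eqref{eq:RB} is a graded Rota--Baxter identity, and $\star$ is the usual product attached to it \cite{Guo}. Contracting homotopies were used to build products on resolutions in \cite{Sk1,Sk2}. Products on mapping cones twisted by a homotopy are studied in \cite{GMMP}.
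\end{Rem}

Let $\varphi:E\to[n]$ be a map, and put $x^M=\prod_{k\in M}x_{\varphi(k)}$. We assume:
\begin{enumerate}
\item[(S1)] $\varphi$ is injective on $\set(U)$ for each $U\in\cG$;
\item[(S2)] if $V$ precedes $U$, then $\deg_{\varphi(k)}x^V>\deg_{\varphi(k)}x^U$ for some $k\in\set(U)$.
\end{enumerate}
Both conditions hold when $\varphi$ is injective. Symbols such as $f(U;\sigma)$, defined for $\sigma\subseteq\set(U)$, are extended to sequences in place of $\sigma$ by making them alternating. They are zero if an entry is repeated or lies outside $\set(U)$. Commas denote concatenation.

\begin{Thm}\label{thm:general}
Let $\cG$ be weakly polymatroidal and transitive, let $\varphi$ satisfy {\rm(S1)} and {\rm(S2)}, and let $I=(x^U:U\in\cG)$. The minimal free resolution $\FF$ of $S/I$ is a multigraded DG algebra with divided powers. It has a basis consisting of $1$ and elements $f(U;\sigma)$, for $U\in\cG$ and $\sigma\subseteq\set(U)$, of homological degree $|\sigma|+1$ and multidegree $x^{U\cup\sigma}$. The differential sends $f(U;\emptyset)$ to $x^U$, and for $\sigma\ne\emptyset$ it sends $f(U;\sigma)$ to
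\begin{equation}\label{eq:d}
\sum_{k\in\sigma}(-1)^{\alpha(\sigma;k)}\Big(-x_{\varphi(k)}f(U;\sigma\setminus k)+\frac{x^{U\cup k}}{x^{g(U\cup k)}}f(g(U\cup k);\sigma\setminus k)\Big).
\end{equation}
With $W=g(U\cup V)$, $X_k=g(U\cup W_{<k})$ and $Y_k=g(V\cup W_{<k})$, the product is
\begin{equation}\label{eq:prod}
\begin{aligned}
f(U;\sigma)f(V;\tau)={}&\sum_{k\in W\setminus U,\ k>\tau}\frac{x^Ux^V}{x^{X_k\cup k}}\,f(X_k;\sigma,k,\tau)\\
&-\sum_{k\in W\setminus V,\ k>\sigma}\frac{x^Ux^V}{x^{Y_k\cup k}}\,f(Y_k;\sigma,k,\tau).
\end{aligned}
\end{equation}
\end{Thm}
\begin{proof}
Fix an admissible family $\cL$.

\textsc{Step 1: a subalgebra.} Let $R\subseteq Q$ be spanned by the basis elements $y_M\xi_\sigma$ such that $M\in\cL$ and $M\cup l\in\cL$ for all $l\in\sigma$. Since $\cL$ is closed under unions, $R$ is closed under $\partial$ and the product of $Q$. Since $\cL$ is closed under initial segments, $h(R)\subseteq R$. The basis elements with $M\in\cM$ span an ideal $P$ of $R$ with $\partial P\subseteq P$. Hence $P^+=\ZZ\iota\oplus P$ is a DG subalgebra of $Q^+$.

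Let $A$ be the free abelian group on $\iota$ and symbols $[U;\sigma]$ with $U\in\cG$ and $\sigma\subseteq\set(U)$. Define
$$
\pi:P^+\to A,\qquad \pi(\iota)=\iota,\qquad\pi(y_M\xi_\sigma)=[g(M);\sigma].
$$
This formula also holds when $M\cap\sigma\ne\emptyset$, both sides being zero. By \eqref{eq:tested}, $U\cup k\in\cL$ for $k\in\set(U)$. Hence $y_U\xi_\sigma\in P$ for $\sigma\subseteq\set(U)$, and $\pi$ is onto. Its kernel is spanned by the following elements, where $y_M\xi_\sigma$ is a basis element of $P$:
\begin{enumerate}
\item[(I)] $y_M\xi_\sigma$, where some $l\in\sigma$ lies outside $\set(g(M))$;
\item[(II)] $(y_M-y_{g(M)})\xi_\sigma$, where $\sigma\subseteq\set(g(M))$.
\end{enumerate}

\textsc{Step 2: the kernel is a subcomplex.} The map $\eta$ kills both types, and
$$
\partial(y_M\xi_\sigma)=\sum_{k\in\sigma}(-1)^{\alpha(\sigma;k)}(y_M-y_{M\cup k})\xi_{\sigma\setminus k}.
$$
For type (I), $\pi$ kills the summands with $k\ne l$ by \eqref{eq:K2}. It kills the summand with $k=l$ because $g(M\cup l)=g(M)$. For type (II), use \eqref{eq:K1} with $N=\{k\}$.

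\textsc{Step 3: the kernel is an ideal.} For basis elements $a=y_M\xi_\sigma$ and $b=y_N\xi_\tau$ of $P$, the definition of $\star$ gives
\begin{equation}\label{eq:piprod}
\pi(a\star b)=\sum_{k\in N,\ k>\tau}[g(M\cup N_{<k});\sigma,k,\tau]-\sum_{k\in M,\ k>\sigma}[g(N\cup M_{<k});\sigma,k,\tau].
\end{equation}
Put $U=g(M)$, $V=g(N)$ and $W=g(M\cup N)$. Applying \eqref{eq:K1} twice gives $W=g(U\cup V)$.

Suppose that $a$ has type (I). The first sum vanishes by \eqref{eq:K2}. Also $l\notin\set(W)$ by \eqref{eq:K2}. In the second sum $l<k$, so $l\notin\set(g(N\cup M_{<k}))$ by Lemma \ref{lem:g}(b). Thus $\pi(a\star b)=0$.

For arbitrary $a$, let $X=g(M\cup N_{<k})$. By \eqref{eq:K1} we have $X\subseteq U\cup N_{<k}$, and by Lemma \ref{lem:g}(b) we have $X_{<k}=W_{<k}$. Hence
$$X\subseteq U\cup W_{<k}\subseteq M\cup N_{<k},$$
so $X=g(U\cup W_{<k})=X_k$. If $k\in N\cap\set(X)$, then $k\notin U$ and $k\notin\set(W)$, so $k\in W\setminus U$ by Lemma \ref{lem:g}(b). Conversely, $W\setminus U\subseteq V\subseteq N$. So $N$ may be replaced by $W\setminus U$ in the range of the first sum. Treating the second sum in the same way, we obtain
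\begin{equation}\label{eq:frame}
\pi(a\star b)=\sum_{k\in W\setminus U,\ k>\tau}[X_k;\sigma,k,\tau]-\sum_{k\in W\setminus V,\ k>\sigma}[Y_k;\sigma,k,\tau].
\end{equation}
This depends on $M$ only through $g(M)$, which settles type (II). Therefore $A$ is a quotient DG algebra of $P^+$.

\textsc{Step 4: homogenization.} Let $\FF\subseteq S\otimes_\ZZ A$ be the free submodule with basis $1\otimes\iota$ and $f(U;\sigma)=x^{U\cup\sigma}\otimes[U;\sigma]$. Step 2 and \eqref{eq:frame} give the stated differential and product. Their coefficients are monomials of $S$, because $g(U\cup k)\subseteq U\cup k$ and $X_k\cup k,\,Y_k\cup k\subseteq U\cup V$. So $\FF$ is a multigraded DG algebra. It is defined over $\ZZ$, and it has divided powers by Proposition \ref{prop:cube} and \S\ref{sub:dg}. Since $\cG$ is an antichain, $g(U\cup k)\ne U\cup k$. Hence all entries of the differential have positive degree.

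\textsc{Step 5: exactness.} List $\cG$ in order as $U_1,\dots,U_s$, and put $I_j=(x^{U_1},\dots,x^{U_j})$. For $k\in\set(U_j)$, the member $g(U_j\cup k)$ precedes $U_j$. Together with (S2), this gives
$$
I_{j-1}:x^{U_j}=(x_{\varphi(k)}:k\in\set(U_j)).
$$
It also shows that $1$ and the $f(U_i;\sigma)$ with $i\le j$ span a subcomplex $\FF^j$. Up to sign, $\FF^j/\FF^{j-1}$ is the Koszul complex on the variables above, shifted by one. These variables are distinct by (S1). So its only homology is $S/(I_{j-1}:x^{U_j})$, in degree one. The connecting map to $H_0(\FF^{j-1})=S/I_{j-1}$ is multiplication by $x^{U_j}$, which is injective. By induction, $\FF^j$ resolves $S/I_j$.
\end{proof}

\section{The minimal free resolution of\\ vector-spread exchange ideals}\label{sec5}

To apply Theorem \ref{thm:general}, we attach a colour to each letter. The colouring combines the usual polarization with the polarization by positions of \cite{NR,Ya}. For $a\in[d]$ put
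$$
c_1(a)=|\{s\in[a-1]:t_s\ge2\}|,\qquad c_r(a)=|\{s\in[a-1]:t_s\ge1\}|\quad(r\ge2).
$$
If a $\bt$-spread word has the same letter in positions $a,\dots,b$, then $t_a=\dots=t_{b-1}=0$, so every $c_r$ is constant on $[a,b]$.

Order $E=[n]\times[d]\times[0,d]$ lexicographically, and let $\varphi$ be the first projection. For a $\bt$-spread monomial $u\ne1$ and $k\le\max(u)$, put
$$
a_u(k)=1+\sum_{i<k}\deg_iu,\qquad \lambda_u(k,r)=\big(k,\,r,\,c_r(a_u(k))\big).
$$
For $k\in\set_\bt(u)$ let $\nu_u(k)=\lambda_u(k,\deg_ku+1)$. Define the disjoint sets
$$
\widetilde u=\{\lambda_u(k,r):1\le r\le\deg_ku\},\qquad \Sigma(u)=\{\nu_u(k):k\in\set_\bt(u)\}.
$$
Then $x^{\widetilde u}=u$. The nonempty initial segments of $\widetilde u$ are the sets $\widetilde v$ for the prefixes $v\ne1$ of $u$, and for these $\Sigma(v)\subseteq\Sigma(u)$.

\begin{Lem}\label{lem:move}
Let $k\in\set_\bt(u)$, $m=\mu_k(u)$, $j=j_u(k)$ and $\delta=\lambda_u(j,\deg_ju)$.
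\begin{enumerate}
\item[\rm(a)] We have $\widetilde m=(\widetilde u\setminus\delta)\cup\nu_u(k)$ and $\delta\notin\Sigma(m)$.
\item[\rm(b)] Let $l\in\set_\bt(u)\cap\set_\bt(m)$ with $l\ne k$. Then $\nu_m(l)\ne\nu_u(l)$ if and only if $l>k$ and $p_u(l)=q_u(k)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $p=p_u(k)$, $q=q_u(k)$ and $\ell=\deg u$. Since $q=\ell$ or $t_q\ge1$, the last position of $j$ in $u$ is $q$, and $j\notin\set_\bt(u)$. For $i\le\max(m)$ we have $a_m(i)=a_u(i)+1$ if $k<i\le j$, and $a_m(i)=a_u(i)$ otherwise.

(a) Let $k<i\le j$ with $\deg_im\ge1$, and put $a=a_u(i)$. Then $p\le a<q$, so $t_a\le1$. If $\deg_im\ge2$, then $t_a=0$. Hence $\lambda_m(i,r)=\lambda_u(i,r)$ for $r\le\deg_im$, which gives the formula for $\widetilde m$.

The second claim is clear unless $j\in\set_\bt(m)$. In that case $q<\ell$ and $t_q\ge2$, as in the proof of Proposition \ref{prop:exchange}, and $m(q)<j$. Thus $\deg_ju=1$, $a_u(j)=q$ and $a_m(j)=q+1$. Since $c_1(q)\ne c_1(q+1)$, we get $\delta\ne\nu_m(j)$.

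(b) If $l<k$ or $l>j$, then $\nu_m(l)=\nu_u(l)$ and the stated condition fails. Let $k<l<j$, so that $p\le p_u(l)\le q$. Put $a=a_u(l)$ and $r=\deg_lu+1$. We must compare $c_r(a)$ with $c_r(a+1)$.

Suppose $p_u(l)<q$. If $r=1$, then $a=p_u(l)$ is not a stop, so $t_a\le1$. If $r\ge2$, then $t_a=0$ because $l\in\set_\bt(u)$. In both cases the colours agree.

Suppose $p_u(l)=q$. Then $m(q)\le l$. As $l\in\set_\bt(m)$, we get $q<\ell$ and $m(q)<l$, so $r=1$ and $a=q$. Either $q=1$ or $u(q-1)\le l<u(q)$, so the stop $q$ has $t_q\ge2$. The colours therefore differ.
\end{proof}

The colours are chosen so that the following holds.

\begin{Lem}\label{lem:trans}
Let $u,v,w\ne1$ be $\bt$-spread with $\deg w\le\deg v$. If $\Sigma(w)\cap\widetilde v=\emptyset$ and $\Sigma(v)\cap\widetilde u=\emptyset$, then $\Sigma(w)\cap\widetilde u=\emptyset$.
\end{Lem}
\begin{proof}
We first show that $v(s)\le u(s)$ whenever both letters exist. Otherwise let $p$ be the first position with $k=u(p)<v(p)$. Then $v(p-1)+t_{p-1}\le u(p-1)+t_{p-1}\le k$, so $k\in\set_\bt(v)$. If $v(s)=k$, then $s<p$ and $u(s)=k$. Hence $\deg_kv<\deg_ku$. The $\bt$-spread words $u$ and $v(1),\dots,v(p-1),k$ both have $k$ in position $p$, so $c_r(a_u(k))=c_r(p)=c_r(a_v(k))$ for all $r$. Thus $\nu_v(k)\in\widetilde u$, a contradiction. In the same way, $w(s)\le v(s)$ for $s\le\deg w$.

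Suppose now that $\nu_w(k)\in\widetilde u$ for some $k\in\set_\bt(w)$. Write $a_u,a_v,a_w$ for the values at $k$. Put $r=\deg_kw+1$ and $p=p_w(k)=a_w+r-1$. Then $\deg_ku\ge r$ and $c_r(a_u)=c_r(a_w)$. The inequalities just proved give $k<v(p)$ and $a_u\le a_v\le a_w$. Consequently,
\begin{equation}\label{eq:tsmall}
t_s\le1\ \text{ for }a_u\le s<a_w,\qquad\text{and if }r\ge2,\quad t_s=0\ \text{ for }a_u\le s<p.
\end{equation}
For $s\ge a_w$, the last assertion holds because $w(1),\dots,w(p-1),k$ is $\bt$-spread. It follows that $\lambda_u(k,r')=\lambda_v(k,r')=\lambda_w(k,r')$ for all $r'\le r$.

Take $r'=\deg_kv+1$. Since $\nu_w(k)\notin\widetilde v$, we have $r'\le r$, and so $\lambda_v(k,r')\in\widetilde u$. To reach a contradiction it suffices to show that $k\in\set_\bt(v)$. Put $p'=p_v(k)=a_v+r'-1\le p$. We need $v(p'-1)+t_{p'-1}\le k$. There are three cases.
\begin{itemize}
\item[-] If $r'\ge2$, then $v(p'-1)=k$, and $t_{p'-1}=0$ by \eqref{eq:tsmall}.
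\item[-] If $r'=1$ and $a_v>a_u$, then $v(p'-1)<k$, and $t_{p'-1}\le1$ by \eqref{eq:tsmall}.
\item[-] If $r'=1$ and $a_v=a_u$, then $v(p'-1)+t_{p'-1}\le u(p'-1)+t_{p'-1}\le u(p')=k$.\qedhere
\end{itemize}
\end{proof}

\begin{Prop}\label{prop:colour}
Let $I$ be a $\bt$-spread exchange ideal and $\cG=\{\widetilde u:u\in G(I)\}$. Then $\cG$ is weakly polymatroidal and transitive, $\set(\widetilde u)=\Sigma(u)$, and {\rm(S1)}, {\rm(S2)} hold. The family $\cL$ of all unions of sets $\widetilde u$, with $u$ any $\bt$-spread monomial, is admissible.
\end{Prop}
\begin{proof}
The family $\cG$ is an antichain because $x^{\widetilde u}=u$. Let $u,v\in G(I)$ and $k$ be as in Lemma \ref{lem:first}. The least element of $\widetilde u\triangle\widetilde v$ is $\nu_u(k)\in\widetilde v$. This gives $\set(\widetilde u)\subseteq\Sigma(u)$, (S1) and (S2). Every $k\in\set_\bt(u)$ arises in this way, from $v=g(\mu_k(u))$, so $\set(\widetilde u)=\Sigma(u)$. Lemma \ref{lem:move}(a) shows that $\cG$ is weakly polymatroidal.

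The family $\cL$ is closed under unions and initial segments. Let $M\in\cL\cap\cM$, $\widetilde v=g(M)$ and $\widetilde w\tl\widetilde v$. Then $\widetilde w=g(\widetilde w\cup\widetilde v)$, so $\deg w\le\deg v$ by Lemma \ref{lem:g}(a). Applying Lemma \ref{lem:trans} to each $\widetilde u\subseteq M$ gives $\widetilde w\tl M$. So $\cL$ is admissible, and $\cG$ is transitive by Lemma \ref{lem:adm}.
\end{proof}

For $u\in G(I)$ and $\sigma\subseteq\set_\bt(u)$, write $f(u;\sigma)=f(\widetilde u;\nu_u(\sigma))$. For $k\in\set_\bt(u)$ put $u_k=g(\mu_k(u))$. Let $B(u;\sigma)$ be the set of $k\in\sigma$ such that $\sigma\setminus k\subseteq\set_\bt(u_k)$ and no $l\in\sigma$ with $l>k$ has $p_u(l)=q_u(k)$.

\begin{Thm}\label{thm:main}
Let $\bt\in\ZZ_{\ge0}^{d-1}$, let $K$ be any field, and let $I\subset S$ be a $\bt$-spread exchange ideal.
\begin{enumerate}
\item[\rm(a)] The minimal free resolution $\FF(I)$ of $S/I$ has basis $1$ and the $f(u;\sigma)$ with $u\in G(I)$ and $\sigma\subseteq\set_\bt(u)$. We have $d_1f(u;\emptyset)=u$, and for $i=|\sigma|+1\ge2$,
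\begin{equation}\label{eq:dt}
\begin{aligned}
d_if(u;\sigma)={}&-\sum_{k\in\sigma}(-1)^{\alpha(\sigma;k)}x_kf(u;\sigma\setminus k)\\
&+\sum_{k\in B(u;\sigma)}(-1)^{\alpha(\sigma;k)}\frac{x_ku}{u_k}f(u_k;\sigma\setminus k).
\end{aligned}
\end{equation}
\item[\rm(b)] The product \eqref{eq:prod} makes $\FF(I)$ a multigraded DG algebra with divided powers.
\item[\rm(c)] Let $J\supseteq I$ be a $\bt$-spread exchange ideal, and let $g_J(u)$ be the prefix of $u\in G(I)$ in $G(J)$. The assignment
$$
f(u;\sigma)\longmapsto\frac{u}{g_J(u)}\,f(g_J(u);\sigma),
$$
where the value is zero if $\sigma\not\subseteq\set_\bt(g_J(u))$, defines a homomorphism $\FF(I)\to\FF(J)$ of DG algebras with divided powers lifting $S/I\to S/J$. These maps are compatible with composition.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition \ref{prop:colour}, Theorem \ref{thm:general} applies. This gives the basis and (b). In the notation of Lemma \ref{lem:move}, $\widetilde u\cup\nu_u(k)=\widetilde m\cup\delta$. This set contains $\widetilde{u_k}$ and is disjoint from $\Sigma(m)\supseteq\Sigma(u_k)$. Hence $g(\widetilde u\cup\nu_u(k))=\widetilde{u_k}$. By Lemma \ref{lem:move}(b), $\nu_u(\sigma\setminus k)\subseteq\Sigma(u_k)$ exactly when $k\in B(u;\sigma)$. So \eqref{eq:d} becomes \eqref{eq:dt}.

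For (c), run the proof of Theorem \ref{thm:general} for $I$ and $J$ with the family $\cL$ of Proposition \ref{prop:colour}, which does not depend on the ideal. Use subscripts to distinguish the two constructions. We have $\cM_I\subseteq\cM_J$, so $P_I^+\subseteq P_J^+$. Let $M\in\cM_I$, $g_I(M)=\widetilde u$ and $v=g_J(u)$. Since $\widetilde v\subseteq\widetilde u$ and $\Sigma(v)\subseteq\Sigma(u)$, we have $g_J(M)=\widetilde v$. Thus the restriction of $\pi_J$ to $P_I^+$ factors through $\pi_I$, by the map $[\widetilde u;\tau]\mapsto[\widetilde v;\tau]$. As $\pi_I$ is onto, this map is a homomorphism of DG algebras. Homogenizing gives the stated map, which preserves divided powers by \S\ref{sub:dg}. Compatibility with composition holds because a prefix of a prefix is a prefix.
\end{proof}

Up to sign conventions, \eqref{eq:dt} is the differential of \cite{EK} for $\bt=\mathbf0$ and that of \cite{AHH} for $\bt=\mathbf1$. When all $t_q\ge2$, it is the specialization of the differential of \cite{OY}.

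\begin{Expl}
For the ideal of Example \ref{ex:one}, put $u=x_2x_3x_6$, $v=x_1x_2x_6$ and $w=x_1x_2x_4$. Formula \eqref{eq:dt} gives
$$
d_2f(u;1)=-x_1f(u;\emptyset)+x_3f(v;\emptyset),\qquad d_2f(v;4)=-x_4f(v;\emptyset)+x_6f(w;\emptyset).
$$
We have $g(\widetilde u\cup\widetilde w)=\widetilde w$, and $\widetilde w\setminus\widetilde u$ consists of the coloured letters $1$ and $4$. By \eqref{eq:prod},
$$
f(u;\emptyset)f(w;\emptyset)=x_2x_4\,f(u;1)+x_2x_3\,f(v;4).
$$
The differential of the right side is $u\,f(w;\emptyset)-w\,f(u;\emptyset)$, as the Leibniz rule requires.
\end{Expl}

\section{Further classes of monomial ideals}\label{sec6}

A monomial ideal $I$ generated in one degree $\ell$ is \emph{polymatroidal} if, for $u,v\in G(I)$ and $i$ with $\deg_iu>\deg_iv$, there is $j$ with $\deg_ju<\deg_jv$ and $x_ju/x_i\in G(I)$. For squarefree $I$, the DG algebra structure in the next result is due to Sk\"oldberg \cite{Sk1}.

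\begin{Cor}
If $I$ is polymatroidal, the minimal free resolution of $S/I$ is a multigraded DG algebra with divided powers.
\end{Cor}
\begin{proof}
Order $E=[n]\times[\ell]$ lexicographically, and let $\varphi$ be the first projection. The sets $B\subseteq E$ with $x^B\in G(I)$ are the bases of a matroid \cite{He}. Let $\cG$ consist of the bases $\{(i,r):r\le\deg_iu\}$ with $u\in G(I)$.

We claim that $k=(i,r)$ lies in $\set(W)$ if and only if $r=\deg_ix^W+1$ and $W_{<k}\cup k$ is independent. Necessity follows from \eqref{eq:tested}. Conversely, the circuit in $W\cup k$ has an element $j>k$, and $\varphi(j)>i$. Then $x_ix^W/x_{\varphi(j)}\in G(I)$, and the corresponding member of $\cG$ shows that $k\in\set(W)$. This proves the claim, shows that $\cG$ is weakly polymatroidal, and gives (S1) and (S2).

Permuting the elements with a given first coordinate is an automorphism of the matroid. So the claim shows that, for $U,W\in\cG$, we have $W\tl U$ if and only if every $k\in U$ lies in the closure of $W_{\le k}$. This relation is transitive, and Theorem \ref{thm:general} applies.
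\end{proof}

\begin{Cor}\label{cor:words}
Let $\mathcal W\subseteq[n]^\ell$ be a nonempty set of words, with $\ell\ge1$. Assume that whenever $u,v\in\mathcal W$ first differ in position $p$ and $v(p)<u(p)$, replacing $u(p)$ by $v(p)$ in $u$ gives a word of $\mathcal W$. Then the quotient by
$$\textstyle\big(\prod_px_{p,u(p)}:u\in\mathcal W\big)$$
has a minimal DG algebra resolution with divided powers. If all words are weakly increasing, the same holds for $\big(\prod_px_{u(p)}:u\in\mathcal W\big)$.
\end{Cor}
\begin{proof}
Identify words with their graphs in the lexicographically ordered set $[\ell]\times[n]$. By hypothesis, $\mathcal W$ is weakly polymatroidal. Repeated replacement at the first difference shows that it is closed under coordinatewise minimum.

Every $(p,k)\in\set(w)$ has $k<w(p)$, so $w\tl u$ if $w\le u$ coordinatewise. If $w\not\le u$, then $\min(u,w)$ first differs from $w$ in a position $p$ with $u(p)<w(p)$, and $(p,u(p))\in\set(w)$. Hence $\tl$ is the coordinatewise order, and Theorem \ref{thm:general} applies with $\varphi$ injective.

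For weakly increasing words take $\varphi(p,k)=k$. Every $(p,k)\in\set(u)$ has $k<u(p)$, and $u(p-1)\le k$ if $p>1$. This gives (S1), and (S2) follows as in Lemma \ref{lem:first}.
\end{proof}

The hypothesis holds for every order ideal in the poset of isotone maps from a finite poset to $[n]$, if the maps are read along a linear extension. So Corollary \ref{cor:words} covers the co-letterplace ideals of \cite{FGH}, whose differentials were found in \cite{DFN}. It also holds for the increasingly written edges of a cointerval hypergraph \cite{DE}, by the nesting of the layers. For graphs this recovers the theorem of \cite{Sk2}.

Finally, transitivity cannot be dropped from Theorem \ref{thm:general}. The following example is built on Avramov's path ideal \cite{Av}, and it uses a comparison with the Taylor complex as in \cite{Ka}.

\begin{Expl}
Let $J=(m_1,\dots,m_5)=(ab,bc,cd,de,ef)$ and
$$I=zJ+be\,(a,c,d,f)\subset K[a,b,c,d,e,f,z].$$
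With the variables listed as $b,e,a,c,d,f,z$, this ideal is weakly polymatroidal. The required exchanges are $edz\to bed$, $efz\to bef$, $cdz\to bcz$ for $b$, and $baz\to bea$, $bcz\to bec$, $cdz\to edz$ for $e$. The remaining ones take place inside $be(a,c,d,f)$, $bz(a,c)$ and $ez(d,f)$.

Suppose that its minimal resolution $\FF$ is a multigraded DG algebra, and let $g_i\in\FF_1$ be the basis element mapping to $zm_i$. The basis elements whose multidegrees involve only $z,a,b,c,d$ form the minimal resolution of the quotient by $z(ab,bc,cd)$, which has length $2$. Hence $g_1g_2g_3=0$, and likewise $g_3g_4g_5=0$.

Setting $z=1$ turns $\FF$ into a free resolution $\FF'$ of $K[a,\dots,f]/J$, with a basis in squarefree multidegrees. Let $\mathbb T$ be the Taylor resolution of $J$, with basis $\theta_A$ for $A\subseteq[5]$. Then
$$
\theta_A\longmapsto\frac{\operatorname{lcm}(m_i:i\in A)}{\prod_{i\in A}m_i}\prod_{i\in A}g_i
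$$
is a well defined chain map $\mathbb T\to\FF'$ lifting the identity. So it induces an isomorphism in homology after tensoring with the residue field. It kills $\theta_{1235}+\theta_{1345}$. In $\mathbb T\otimes K$, however, $\theta_{1245}$ is a cycle, and the boundaries in degree $4$ are the multiples of $\theta_{1245}-\theta_{1235}-\theta_{1345}$. Thus $\theta_{1235}+\theta_{1345}$ represents a nonzero class, a contradiction.
\end{Expl}

\begin{thebibliography}{99}\small
\bibitem{AH} A. Aramova, J. Herzog, \emph{Koszul cycles and Eliahou--Kervaire type resolutions}, J. Algebra 181 (1996), 347--370.
\bibitem{AHH} A. Aramova, J. Herzog, T. Hibi, \emph{Squarefree lexsegment ideals}, Math. Z. 228 (1998), 353--378.
\bibitem{Av} L. L. Avramov, \emph{Obstructions to the existence of multiplicative structures on minimal free resolutions}, Amer. J. Math. 103 (1981), 1--31.
\bibitem{BDSW} D. Bronshvayg, R. Diethorn, M. Stinson-Maas, R. Wang, \emph{A DG algebra structure for the edge ideal of any split graph}, arXiv:2610.40540.
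\bibitem{BCM} R. Buchanan, T. Chau, J. Mermin, \emph{DG-resolutions via discrete Morse theory}, arXiv:2612.00634.
\bibitem{CF} M. Crupi, A. Ficarra, \emph{A note on minimal resolutions of vector-spread Borel ideals}, arXiv:2208.02181.
\bibitem{DFN} A. D'Al\`i, G. Fl{\o}ystad, A. Nematbakhsh, \emph{Resolutions of co-letterplace ideals and generalizations of Bier spheres}, arXiv:1601.02793.
\bibitem{DE} A. Dochtermann, A. Engstr\"om, \emph{Cellular resolutions of cointerval ideals}, Math. Z. 270 (2012), 145--163.
\bibitem{EK} S. Eliahou, M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra 129 (1990), 1--25.
\bibitem{EHQ} V. Ene, J. Herzog, A. A. Qureshi, \emph{$t$-spread strongly stable monomial ideals}, Comm. Algebra 47 (2019), 5303--5316.
\bibitem{F} A. Ficarra, \emph{Vector-spread monomial ideals and Eliahou--Kervaire type resolutions}, arXiv:2203.04625.
\bibitem{FGH} G. Fl{\o}ystad, B. M. Greve, J. Herzog, \emph{Letterplace and co-letterplace ideals of posets}, arXiv:1501.04523.
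\bibitem{GMMP} H. Geller, D. Martin, M. Mastroeni, H. Potts-Rubin, \emph{DG algebra structures on mapping cones with an application to edge ideals}, arXiv:2609.34020.
\bibitem{Guo} L. Guo, \emph{An Introduction to Rota--Baxter Algebra}, International Press, 2012.
\bibitem{He} T. Helgason, \emph{Aspects of the theory of hypermatroids}, in: Hypergraph Seminar, Lecture Notes in Math. 411, Springer, 1974.
\bibitem{HT} J. Herzog, Y. Takayama, \emph{Resolutions by mapping cones}, Homology Homotopy Appl. 4 (2002), 277--294.
\bibitem{Ka} L. Katth\"an, \emph{The structure of DGA resolutions of monomial ideals}, arXiv:1610.06526.
\bibitem{KH} M. Kokubo, T. Hibi, \emph{Weakly polymatroidal ideals}, Algebra Colloq. 13 (2006), 711--720.
\bibitem{MM} F. Mohammadi, S. Moradi, \emph{Weakly polymatroidal ideals with applications to vertex cover ideals}, Osaka J. Math. 47 (2010), 627--636.
\bibitem{NR} U. Nagel, V. Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. 16(2) (2009), R3.
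\bibitem{OY} R. Okazaki, K. Yanagawa, \emph{Alternative polarizations of Borel fixed ideals, Eliahou--Kervaire type resolution and discrete Morse theory}, arXiv:1111.6258.
\bibitem{Pe} I. Peeva, \emph{$0$-Borel fixed ideals}, J. Algebra 184 (1996), 945--984.
\bibitem{Sk1} E. Sk\"oldberg, \emph{Resolutions of modules with initially linear syzygies}, arXiv:1106.1913.
\bibitem{Sk2} E. Sk\"oldberg, \emph{The minimal resolution of a cointerval edge ideal is multiplicative}, arXiv:1609.07356.
\bibitem{Sr} H. Srinivasan, \emph{Algebra structures on some canonical resolutions}, J. Algebra 122 (1989), 150--187.
\bibitem{Ya} K. Yanagawa, \emph{Alternative polarizations of Borel fixed ideals}, Nagoya Math. J. 207 (2012), 79--93.
\end{thebibliography}

\end{document}
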